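\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\area}{{\rm Area}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\onab}{\overline{\nabla}}
\numberwithin{equation}{section}

\begin{document}
\title[The relative isoperimetric inequality]{The relative isoperimetric inequality outside a convex set in a Cartan--Hadamard manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete simply connected Riemannian manifold of dimension $n\ge3$ with sectional curvature at most $-\kappa^2\le0$, and let $C\subset M$ be closed and convex. We prove that the perimeter in $M\setminus C$ of any set of finite volume is at least the area of the hemisphere bounding a half ball of the same volume in the space form of curvature $-\kappa^2$. This settles the relative isoperimetric problem of Choe and Choe--Ritor\'e. For $n\geq4$ and smooth $C$, we show that the only bounded sets attaining equality are half balls of constant curvature. The proof rests on a sharp Sobolev inequality for submanifolds of any codimension with free boundary on $C$.
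\end{abstract}

\maketitle

\section{Introduction}
In 2007, Choe, Ghomi, and Ritor\'e \cite{CGR} proved that a domain $D$ lying outside a convex set $C\subset\mathbb{R}^n$ satisfies
\begin{equation}\label{eq:euc}
\area(\partial D\setminus C)^n\ \ge\ \tfrac12\,n^n\omega_n\,\vol(D)^{n-1},
\end{equation}
where $\omega_n$ is the volume of the unit ball. Thus no convex wall encloses volume more cheaply than a flat one. Choe \cite{Choe03} had proposed this inequality, and it is natural to ask for it in every complete simply connected manifold of nonpositive curvature. He proved it there for $n=4$ \cite{Choe06}. For $n=3$, Choe and Ritor\'e \cite{CR} proved the stronger comparison with the space form of curvature $-\kappa^2$ when the sectional curvature is at most $-\kappa^2$.

In higher dimensions even the problem without a wall, the Cartan--Hadamard conjecture, was open until recently. Chen, Ghomi, and Wang \cite{CGW} proved its Euclidean form for $n\le9$. OpenAI \cite{O1} proved it for all $n$ and $\kappa$ (see also \cite{ADNR}), as well as the sharp Euclidean filling inequality in ${\rm CAT}(0)$ spaces \cite{O2}. In this paper we solve the relative problem for all $n\ge3$ and all $\kappa\ge0$.

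Throughout, $M$ is an $n$-dimensional complete simply connected Riemannian manifold with sectional curvature $K_M\le-\kappa^2\le0$, and $C\subset M$ is a nonempty closed convex set. We write $P(D)$ for the perimeter of $D$ in the open set $M\setminus C$, so that contact with $C$ costs nothing. Let $I(V)$ be the area of the hemisphere bounding a half ball of volume $V$ in the $n$-dimensional space form of curvature $-\kappa^2$. We shall prove that
\[
P(D)\ \ge\ I(\vol(D))
\]
for every $D\subset M\setminus C$ of finite volume (Theorem \ref{thm:main}). For $\kappa=0$ this is \eqref{eq:euc}. The case of equality is treated in Theorem \ref{thm:equality}. Both follow from a sharp Sobolev inequality for submanifolds meeting $\partial C$ orthogonally (Theorem \ref{thm:sobolev}).

Our argument has some resemblance to the one used by Gulliver, Park, Pyo, and Seo \cite{GPPS} for soap films spanning graphs. They double the graph to obtain a closed curve, give a geodesic cone over it a metric of constant curvature, compare by means of the Green's function of the space form, and divide by two. We double the free boundary surface, together with the ambient manifold, along $C$. The use of a double for this problem goes back to \cite{Choe06}. We then map a geodesic cone over the doubled surface into a space form and compare by means of a regularized Green's function. The vertex is chosen by Hersch's balancing method \cite{Hersch}, and it may lie on the singular locus of the double. There we use the observation that trees have vanishing Izeki--Nayatani invariant \cite{IN}.

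Whereas \cite{GPPS} uses the Gauss--Bonnet formula, we use the second variation argument of Frank and Lieb \cite{FL}. For submanifolds without boundary, the sharp Sobolev inequality is due to Case and Mengesha \cite{CM} in Euclidean space and to OpenAI in nonpositive curvature (see the account in \cite{ADNR}). We claim nothing new in that case, and our proofs do not use these results.

\section{Preliminaries}
Put $\sn r=\kappa^{-1}\sinh\kappa r$, with $\sn r=r$ if $\kappa=0$. Put $\ct=\sn'/\sn$ and $\rho(r)=\int_0^r\sn$. Then
\begin{equation}\label{eq:trig}
\sn'=1+\kappa^2\rho,\qquad \sn^2=2\rho+\kappa^2\rho^2,\qquad \ct^2-\kappa^2=\sn^{-2}.
\end{equation}
Let $\sigma_m$ be the area of the unit sphere $\mathbb{S}^m$. If the model half ball of volume $V$ has radius $R$, then
\begin{equation}\label{eq:profile}
I(V)=\tfrac12\sigma_{n-1}(\sn R)^{n-1},\qquad I'(V)=(n-1)\ct R .
\end{equation}
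In this section and the next, $C$ is the closure of a convex domain with smooth boundary, and $\nn$ is its outward unit normal.

\begin{df}
{\rm The} double $X$ {\rm is obtained from two copies $M_1,M_2$ of $M$ by identifying the two copies of $C$. Each $M_j$ keeps its distance, and for $x\in M_1$, $y\in M_2$,
\[
d(x,y)=\min_{z\in C}\,\big(d(x,z)+d(z,y)\big).
\]}
\end{df}

The space $X$ is proper. It is ${\rm CAT}(-\kappa^2)$ by Reshetnyak's gluing theorem \cite[II.11.1]{BH}. Fix $c\in X$, and write $r=d(c,\cdot)$ and $\rho=\rho(r)$. We use three standard properties of such spaces \cite[II.1--II.3]{BH}.
\begin{itemize}
\item[(a)] Along unit speed geodesics, $\rho''\ge1+\kappa^2\rho$ as distributions.
\item[(b)] The angle at $c$ of a geodesic triangle is at most the corresponding angle of its comparison triangle in curvature $-\kappa^2$.
\item[(c)] Let $\xi(x)$ be the direction at $c$ of the geodesic to $x\ne c$. If $c$ moves along a unit speed geodesic with direction $e$, then $d(c,x)$ has right derivative $-\cos\angle(e,\xi(x))$.
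\end{itemize}

\begin{df}
{\rm A} free boundary submanifold {\rm is a smooth $m$-manifold $\Sigma$, not necessarily compact and possibly without boundary, immersed in $M$ so that its interior lies in $M\setminus C$, its boundary lies in $\partial C$, and its inward unit conormal is $\nn$. Its mean curvature vector $\vec H$ is the trace of the second fundamental form, and we set
\[
q=|\vec H|^2/m^2-\kappa^2 .
\]
Its} double $Z$ {\rm consists of two copies of $\Sigma$ joined along $\partial\Sigma$.}
\end{df}

Thus $Z$ is a manifold without boundary, with a continuous Riemannian metric. It maps to $X$ with one copy in each $M_j$, and we regard functions on $X$ as functions on $Z$. We write $\nabla$ for the gradient on $Z$ and $\onab$ for the gradient on $M_j$.

We shall need the regularity theory of sets that almost minimize relative perimeter. The next theorem is the special case that we use. See \cite{Morgan} for the interior, and \cite{Gruter,DM1,DM2} for the free boundary.

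\begin{thm}\label{thm:reg}
Let $\eta$ be a smooth function on $M$ with $0\le\eta\le1$. Suppose that $E$ minimizes
\[
\mathcal F_\eta(E)=P(E)-I\Big(\int_E\eta\Big)
\]
among bounded subsets of $M\setminus C$, and that $V=\int_E\eta>0$. Then the closure of the reduced boundary of $E$ in $M\setminus C$ is the disjoint union of a smooth embedded free boundary hypersurface $\Sigma$ and a compact set $\mathcal S$ with $\mathcal H^{n-3}(\mathcal S)=0$. Moreover $\area(\Sigma)=P(E)$, $|\vec H|=I'(V)\eta$, and $\area(\Sigma\cap B_t(x))\le At^{n-1}$ for some constant $A$, all $x$, and all small $t$.
\end{thm}

The cited theory applies because $I$ is smooth near $V$. Hence $P(E)\le P(F)+\Lambda\vol(E\triangle F)$, for some constant $\Lambda$, whenever $E\triangle F$ lies in a small ball. The formula for $|\vec H|$ is the Euler--Lagrange equation.

\section{A Sobolev inequality for free boundary submanifolds}
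Let $\Sigma$ be a free boundary submanifold with double $Z$. Our first proposition says that Laplacian comparison survives the doubling, wherever the vertex lies.

\begin{prop}\label{prop:laplace}
Let $c\in X$. Then $\rho$ is $C^1$ on each $M_j\setminus C$. For every nonnegative Lipschitz function $\phi$ with compact support in $Z$,
\begin{equation}\label{eq:laplace}
-\int_Z\langle\nabla\phi,\nabla\rho\rangle\ \ge\ \int_Z\phi\,\Big(m(1+\kappa^2\rho)+\langle\vec H,\onab\rho\rangle\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $\rho_j$ be the restriction of $\rho$ to $M_j$, viewed as a function on $M$. If $c\in M_j$, then $\rho_j$ is smooth. Otherwise $r$ is, locally on $M_j\setminus C$, the minimum of a family of functions $d(c,z)+d(z,\cdot)$ with uniformly bounded Hessians. Hence $\rho_j$ is locally semiconcave there. It is also convex by (a), so it is locally $C^{1,1}$, and
\[
{\rm Hess}\,\rho_j\ge(1+\kappa^2\rho_j)g\quad\text{almost everywhere.}
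\]
Mollify $\rho_j$ in a coordinate chart. The mollifications converge in $C^1$ and satisfy the same inequality up to an error tending uniformly to zero. For a smooth function $f$ we have $\Delta_\Sigma f={\rm tr}_\Sigma{\rm Hess}f+\langle\vec H,\onab f\rangle$. Therefore \eqref{eq:laplace} holds when $\phi$ vanishes near $\partial\Sigma$.

Let $t$ be the distance from $C$. For a general $\phi$, apply this case to $\chi\phi$, where $\chi=\min\{1,(t/\delta-1)_+\}$, and let $\delta\to0$. It is enough to show that
\begin{equation}\label{eq:seam}
\liminf_{\delta\to0}\frac1\delta\int_{\Sigma\cap\{\delta<t<2\delta\}}\Big(\phi_1\langle\nabla t,\nabla\rho_1\rangle+\phi_2\langle\nabla t,\nabla\rho_2\rangle\Big)\ \ge\ 0,
\end{equation}
where $\phi_1,\phi_2$ are the restrictions of $\phi$ to the two copies of $\Sigma$.

The two copies of a ray normal to $\partial C$ form a single geodesic of $X$, because any path between them must meet $C$. By (a), $\rho_1+\rho_2$ is the restriction to the ray of an even convex function. Hence
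\[
\langle\onab t,\onab(\rho_1+\rho_2)\rangle\ge0\quad\text{on }M\setminus C.
\]
On the support of the integrand in \eqref{eq:seam} we have $\phi_1-\phi_2=O(\delta)$. There we also have $\nabla t-\onab t=O(\delta)$, since $\nn$ is tangent to $\Sigma$ along $\partial\Sigma$. So the integrand is bounded below by $-O(\delta)$. Its support has area $O(\delta)$, and \eqref{eq:seam} follows.
\end{proof}

From now until Theorem \ref{thm:sobolev} is proved we assume $m\ge3$. Set
\[
p=\frac{2m}{m-2},\qquad c_m=\frac{m(m-2)}4,\qquad Q(f)=\int_Z\big(|\nabla f|^2+c_m\,q f^2\big).
\]
For $c\in X$ and $s>0$ define
\[
w=s+\alpha\rho,\qquad \alpha=\frac{1+\kappa^2s^2}{2s},\qquad u=w^{-(m-2)/2}.
\]
Up to a constant factor, $u$ tends as $s\to0$ to the Green's function of the conformal Laplacian of the $m$-dimensional space form.

\begin{prop}\label{prop:ground}
For all $c$ and $s$, and every Lipschitz function $f$ with compact support in $Z$,
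\begin{equation}\label{eq:ground}
Q(f)\ \ge\ c_m\int_Z\frac{f^2}{w^2}+\int_Zu^2\,|\nabla(f/u)|^2 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:trig}, $2\alpha(1+\kappa^2\rho)w-\alpha^2\sn^2r=1+\kappa^2w^2$. Let $W$ be the component of $\onab w$ normal to $\Sigma$. Then $|\nabla w|^2+|W|^2\le\alpha^2\sn^2r$, and so
\begin{align*}
m\alpha(1+\kappa^2\rho)+\langle\vec H,W\rangle-\frac{m}{2w}|\nabla w|^2
&\ge\frac m{2w}\big(1+\kappa^2w^2+|W|^2\big)+\langle\vec H,W\rangle\\
&\ge\frac m{2w}(1-qw^2).
\end{align*}
Let $\psi\ge0$ be Lipschitz with compact support. Using \eqref{eq:laplace} with $\phi=w^{-m/2}\psi$, we obtain
\begin{align*}
\int_Z\langle\nabla u,\nabla\psi\rangle
&=\frac{m-2}2\int_Z\Big(-\langle\nabla w,\nabla\phi\rangle-\frac m{2w}|\nabla w|^2\phi\Big)\\
&\ge c_m\int_Z(w^{-2}-q)\,u\psi .
\end{align*}
Now take $\psi=f^2/u$ and use the identity $|\nabla f|^2=u^2|\nabla(f/u)|^2+\langle\nabla u,\nabla(f^2/u)\rangle$.
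\end{proof}

Next we choose the vertex and carry the geodesic cone over to constant curvature.

\begin{prop}\label{prop:balance}
Let $\nu$ be a compactly supported probability measure on $X$ without atoms. There exist $c\in X$, $s>0$, and a map $\Phi:X\to\mathbb{S}^{n+1}\subset\mathbb{R}^{n+2}$ such that $\int\Phi\,d\nu=0$ and $\Phi$ is locally Lipschitz with pointwise Lipschitz constant at most $1/w$. Moreover, for every direction $e$ at $c$,
\begin{equation}\label{eq:first}
\int\frac{\sn r}{w}\cos\angle(e,\xi)\,d\nu\ \le\ 0 .
\end{equation}
\end{prop}

\begin{proof}
Consider the continuous function $\mathcal E(c,s)=\int\log w\,d\nu$. We have $w\ge s+r^2/(4s)\ge r$. So $\mathcal E\to\infty$ as $s\to\infty$, uniformly in $c$, and also as $c\to\infty$, uniformly in $s$. Choose $\delta>0$ such that every ball of radius $\delta$ has measure at most $1/3$. For $s\le\delta/2$,
\[
\mathcal E\ge\tfrac13\log s+\tfrac23\log\frac{\delta^2}{4s},
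\]
which tends to infinity as $s\to0$. Hence $\mathcal E$ attains its minimum at some $(c,s)$. Varying $c$ and using (c) gives \eqref{eq:first}. Varying $s$ gives
\begin{equation}\label{eq:scale}
\int\frac zw\,d\nu=0,\qquad\text{where}\quad z=s\,\frac{\partial w}{\partial s}=s+\frac{\kappa^2s^2-1}{2s}\,\rho .
\end{equation}

We claim that there is a map $\iota$ from the directions at $c$ to $\mathbb{S}^n$ which does not increase angles and satisfies
\begin{equation}\label{eq:iota}
\int\frac{\sn r}{w}\,\iota(\xi)\,d\nu=0 .
\end{equation}
If $c\notin\partial C$, then $X$ is a Riemannian manifold near $c$, and the directions form a sphere $\mathbb{S}^{n-1}$. Let $\iota$ be its inclusion in $\mathbb{S}^n$, and apply \eqref{eq:first} to $e$ and $-e$.

Suppose that $c\in\partial C$. A direction is then a unit vector $\xi=\xi^T+\xi_\nn\nn$ in $T_cM_1$ or $T_cM_2$, where $\xi^T\in T_c\partial C$. Rescaling the formula for $d$ at $c$ shows that the tangent cone of $X$ consists of these two spaces glued along $\{\xi_\nn\le0\}$. It has three pages. For $j=1,2$, page $j$ is $\{\xi_\nn>0\}\subset T_cM_j$, and page $3$ is $\{\xi_\nn<0\}$. The angles are given by
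\[
\cos\angle(\xi,\xi')=\langle\xi^T,\xi'^T\rangle\pm|\xi_\nn|\,|\xi'_\nn|,
\]
with the plus sign when $\xi$ and $\xi'$ lie in the same page and the minus sign otherwise.

Taking $e$ tangent to $\partial C$ in \eqref{eq:first}, we see that $w^{-1}(\sn r)\,\xi^T$ has mean zero. Let $a_j$ be the integral of $w^{-1}(\sn r)|\xi_\nn|$ over the set where $\xi$ lies in page $j$. Taking for $e$ the unit normal pointing into each page in turn, we get
\begin{equation}\label{eq:triangle}
a_1\le a_2+a_3,\qquad a_2\le a_1+a_3,\qquad a_3\le a_1+a_2 .
\end{equation}
Hence there are unit vectors $e_1,e_2,e_3\in\mathbb{R}^2$ with $\sum a_je_j=0$. Define $\iota(\xi)=(\xi^T,|\xi_\nn|e_j)$ on the closure of page $j$. Then $\langle\iota(\xi),\iota(\xi')\rangle\ge\cos\angle(\xi,\xi')$, and \eqref{eq:iota} holds. This proves the claim.

Send $x\in X$ to the point with polar coordinates $(r(x),\iota(\xi(x)))$ in the $(n+1)$-dimensional space form of curvature $-\kappa^2$. By (b) and the law of cosines, this map is $1$-Lipschitz. Since $w^2-z^2=\sn^2r$, we may define $\vartheta(r)\in[0,\pi)$ by $\sin\vartheta=\sn r/w$ and $\cos\vartheta=z/w$. Then $\tan(\vartheta/2)=\rho/(s\sn r)$. By \eqref{eq:trig} this has logarithmic derivative $1/\sn r$, so
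\[
\vartheta'=\frac{\sin\vartheta}{\sn r}=\frac1w.
\]
Thus replacing $r$ by $\vartheta$ maps the space form conformally into $\mathbb{S}^{n+1}$, with factor $1/w$. The composition
\[
\Phi=\frac1w\big((\sn r)\,\iota(\xi),\ z\big)
\]
has the required Lipschitz bound. It has mean zero by \eqref{eq:scale} and \eqref{eq:iota}.
\end{proof}

Call a function on $Z$ {\it admissible} if it is an $H^1$ limit of compactly supported Lipschitz functions, whose supports lie in a fixed set with bounded image in $X$ on which $|\vec H|$ is bounded. Inequality \eqref{eq:ground} extends to admissible functions. The product of an admissible function and a locally Lipschitz function on $X$ is again admissible.

\begin{prop}\label{prop:minimizer}
Let $v\ge0$ be admissible, with $\|v\|_p=1$. Suppose that
\[
Q(\psi v)\ge Q(v)\,\|\psi v\|_p^2
\]
for every locally Lipschitz function $\psi$ on $X$. Choose $c$ and $s$ by Proposition \ref{prop:balance}, where $\nu$ is the image in $X$ of $v^p\,dA$. Then $v/u$ is constant on each component of $Z$.
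\end{prop}

\begin{proof}
The measure $\nu$ has no atoms, because $\Sigma$ is immersed. Write $Y=Q(v)$, and let $Q(\cdot,\cdot)$ be the bilinear form of $Q$. Take $\psi=1+\varepsilon\phi$. The terms of first order in $\varepsilon$ give $Q(v,\phi v)=Y\int v^p\phi$ for every $\phi$. Consequently
\[
Q(\phi v)=Q(v,\phi^2v)+\int_Zv^2|\nabla\phi|^2=Y\int_Zv^p\phi^2+\int_Zv^2|\nabla\phi|^2 .
\]
If $\int v^p\phi=0$, then $\|\psi v\|_p^2=1+(p-1)\varepsilon^2\int v^p\phi^2+O(\varepsilon^3)$. The terms of second order then give
\[
\int_Zv^2|\nabla\phi|^2\ \ge\ (p-2)\,Y\int_Zv^p\phi^2 .
\]
Apply this to each coordinate of $\Phi$ and add. We have $|\Phi|=1$, $p-2=4/(m-2)$, and $|\nabla\Phi|^2\le m/w^2$ almost everywhere on $Z$. Therefore
\[
Q(v)\ \le\ c_m\int_Z\frac{v^2}{w^2}.
\]
Comparing this with \eqref{eq:ground}, we conclude that $\nabla(v/u)=0$.
\end{proof}

\begin{thm}\label{thm:sobolev}
Let $\Sigma$ be a free boundary submanifold of dimension $m\ge3$ and any codimension. Every admissible function $f$ on $Z$ satisfies
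\begin{equation}\label{eq:sobolev}
Q(f)\ \ge\ c_m\,\sigma_m^{2/m}\,\|f\|_p^2 .
\end{equation}
In particular, every Lipschitz function $f$ with compact support in $\Sigma$, which need not vanish on $\partial\Sigma$, satisfies
\[
\int_\Sigma|\nabla f|^2+c_m\Big(\frac{|\vec H|^2}{m^2}-\kappa^2\Big)f^2\ \ge\ c_m\Big(\frac{\sigma_m}2\Big)^{2/m}\Big(\int_\Sigma|f|^p\Big)^{2/p}.
\]
\end{thm}

\begin{proof}
The second statement is the first applied to the even extension of $f$. For the first, we may assume that $f$ is Lipschitz with compact support. Since $p>2$, it suffices to treat each component of $Z$ separately, so we work on one component. Points have zero capacity, so we may also assume that $f$ vanishes near some point. Thus $f$ is supported in a relatively compact open set $\Omega$ whose closure is not the whole component.

Let $Y$ be the infimum of $Q$ over the functions in $H^1_0(\Omega)$ of unit $L^p$ norm. By \eqref{eq:ground}, $Y\ge0$. Suppose that $Y<Y_0:=c_m\sigma_m^{2/m}$. Here $Y_0$ is the sharp Sobolev constant of $\mathbb{R}^m$ \cite{Aubin,Talenti}.

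We show by the usual argument that $Y$ is attained. The metric of $Z$ is continuous, so a partition of unity gives, for each $\varepsilon>0$,
\[
(Y_0-\varepsilon)\|h\|_p^2\le\int_Z|\nabla h|^2+A_\varepsilon\int_Zh^2,\qquad h\in H^1_0(\Omega).
\]
Let $f_k\ge0$ be a minimizing sequence. After passing to a subsequence, $f_k\to v$ weakly in $H^1$, strongly in $L^2$, and almost everywhere, and $\beta=\lim\|f_k-v\|_p$ exists. The Brezis--Lieb lemma \cite{BL} gives $\|v\|_p^p+\beta^p=1$, so $\|v\|_p^2+\beta^2\ge1$. Hence
\[
Y=Q(v)+\lim_k\int_Z|\nabla(f_k-v)|^2\ \ge\ Y\|v\|_p^2+Y_0\beta^2\ \ge\ Y+(Y_0-Y)\beta^2 .
\]
It follows that $\beta=0$ and that $v$ is a minimizer.

By Proposition \ref{prop:minimizer}, the extension of $v$ by zero is a constant multiple of a positive function $u$ on the component. But $v$ vanishes outside $\overline\Omega$ and $\|v\|_p=1$. This contradiction shows that $Y\ge Y_0$.
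\end{proof}

In dimension two the corresponding statement is a density estimate. We include the argument, which is the one used in \cite{CR}.

\begin{prop}\label{prop:two}
A nonempty compact free boundary surface $\Sigma$ satisfies $\int_\Sigma q\ge2\pi$.
\end{prop}

\begin{proof}
Choose $c\in\partial\Sigma$ if $\partial\Sigma\neq\emptyset$, and any $c\in\Sigma$ otherwise. Use the distance from $c$ in $M$, and let $W$ be the normal component of $\onab\log\rho$. By Hessian comparison and \eqref{eq:trig},
\[
\Delta_\Sigma\log\rho\ \ge\ \kappa^2+|W|^2+\langle\vec H,W\rangle\ \ge\ -q .
\]
Integrate over $\Sigma\setminus B_\varepsilon(c)$. The term on $\partial\Sigma$ is nonpositive, because $\langle\onab\rho,\nn\rangle\ge0$ on $\partial C$ when $c\in C$. The term on $\partial B_\varepsilon(c)$ tends to $-4\pi$ times the density of $\Sigma$ at $c$. This density is at least $1/2$.
\end{proof}

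\section{The relative isoperimetric inequality in negatively curved spaces}
In this section $m=n-1$. We first apply the estimates of Section 3 to the minimizers of Theorem \ref{thm:reg}.

\begin{prop}\label{prop:area}
Let $E$, $V$, and $\Sigma$ be as in Theorem \ref{thm:reg}, and suppose that $P(E)>0$. Then $P(E)\ge I(V)$. If $n\ge4$, then the characteristic function of each component of $Z$ is admissible, and each component has area at least $2I(V)$.
\end{prop}

\begin{proof}
Let $R$ correspond to $V$ as in \eqref{eq:profile}. Then $|\vec H|\le m\ct R$, so $q\le(\sn R)^{-2}$. If $n=3$, then $\mathcal S$ is empty and $\Sigma$ is compact. Proposition \ref{prop:two} gives $\area(\Sigma)\ge2\pi\sn^2R=I(V)$.

Let $n\ge4$ and $\varepsilon>0$. Since $\mathcal H^{m-2}(\mathcal S)=0$, we can cover $\mathcal S$ by finitely many small open balls $B_{t_i}(x_i)$ with $\sum t_i^{m-2}<\varepsilon$. Put
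\[
\zeta=\min\Big\{1,\ \min_i\big(d(x_i,\cdot)/t_i-1\big)_+\Big\},
\]
with $\zeta=1$ if $\mathcal S$ is empty. Then $\zeta$ has compact support in $\Sigma$. By the area bound in Theorem \ref{thm:reg}, both $\int_\Sigma|\nabla\zeta|^2$ and the area of $\{\zeta\ne1\}$ are $O(\varepsilon)$. Hence the characteristic function of any component $Z'$ of $Z$ is admissible. Inserting it in \eqref{eq:sobolev} gives
\[
(\sn R)^{-2}\area(Z')\ \ge\ \sigma_m^{2/m}\area(Z')^{1-2/m}.
\]
That is, $\area(Z')\ge\sigma_m(\sn R)^m=2I(V)$. Finally, $2P(E)=\area(Z)\ge\area(Z')$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be a complete simply connected Riemannian manifold of dimension $n\ge3$ with $K_M\le-\kappa^2\le0$. Let $C\subset M$ be any nonempty closed convex set. Then every measurable set $D\subset M\setminus C$ of finite volume satisfies
\[
P(D)\ \ge\ I(\vol(D)).
\]
\end{thm}

\begin{proof}
Fix $o\in C$ and write $B_t=B_t(o)$. For almost every $t$,
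\[
P(D\cap B_t)\le P(D)+\mathcal H^{m}(D\cap\partial B_t).
\]
The last term is an integrable function of $t$, so it tends to zero along some sequence of such $t\to\infty$. We may therefore assume that $D$ is bounded. Intersecting $C$ with a larger closed ball does not change $P(D)$, so we may also assume that $C$ is compact.

Given $\delta>0$, choose $\varepsilon>0$ so that $\varepsilon\,d(o,\cdot)^2\le\delta$ on $C$. The function $d(C,\cdot)+\varepsilon\,d(o,\cdot)^2$ is strictly convex. By Greene and Wu \cite{GW}, it is within $\delta$ of a smooth strictly convex function $F$. The set $C_\delta=\{F\le3\delta\}$ is a smooth compact convex body. It contains $C$ and lies within distance $4\delta$ of $C$. The perimeter of $D\setminus C_\delta$ in $M\setminus C_\delta$ is at most $P(D)$, and its volume tends to $\vol(D)$ as $\delta\to0$. Hence we may assume that $C$ is a smooth compact convex body.

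Suppose that $P(D)<I(\vol(D))$. Choose a smooth compactly supported function $\eta$ with $0\le\eta\le1$ and $\eta=1$ on $D$. Then $\mathcal F_\eta(D)<0$. Let $B_T$ contain $C$ and the support of $\eta$. The unit vector field $\onab d(o,\cdot)$ has positive divergence. Applying the divergence theorem to it on $E\setminus B_t$ gives $P(E\cap B_t)\le P(E)$ for every bounded $E$ and almost every $t>T$. So the infimum of $\mathcal F_\eta$ over bounded sets equals its infimum over subsets of $B_{T+1}\setminus C$. By compactness and lower semicontinuity it is attained by some set $E$.

Since $\mathcal F_\eta(E)<0$, we have $V=\int_E\eta>0$. The set $E$ is bounded, while $M\setminus C$ is connected and unbounded, so $P(E)>0$. Proposition \ref{prop:area} now gives $\mathcal F_\eta(E)\ge0$, a contradiction.
\end{proof}

For our last theorem we return to the vertex found in Proposition \ref{prop:balance}. When equality holds, the domain is a geodesic cone from that vertex. The case $n=3$ is contained in \cite{CR}.

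\begin{thm}\label{thm:equality}
In Theorem \ref{thm:main}, let $n\ge4$, let $C$ be the closure of a convex domain with smooth boundary, and let $D$ be bounded with positive volume. Then $P(D)=I(\vol(D))$ if and only if, up to a null set,
\[
D=\{\exp_c\xi:\ |\xi|<R,\ \langle\xi,\nn\rangle>0\}
\]
for some $c\in\partial C$ and $R>0$, where this half ball has constant curvature $-\kappa^2$ and its base lies in $\partial C$.
\end{thm}

\begin{proof}
Such a half ball clearly gives equality. Conversely, assume equality, and let $R$ correspond to $\vol(D)$ as in \eqref{eq:profile}. By Theorem \ref{thm:main}, $D$ minimizes $\mathcal F_\eta$ with $\eta\equiv1$. Its regular boundary $\Sigma$ has $|\vec H|=m\ct R$, and $\area(Z)=\sigma_m(\sn R)^m$. By Proposition \ref{prop:area}, $Z$ is connected. In particular $\partial\Sigma\ne\emptyset$.

Constant functions on $Z$ are admissible and give equality in \eqref{eq:sobolev}. So Proposition \ref{prop:minimizer} applies to a constant $v$. It yields a vertex $c\in X$ satisfying \eqref{eq:first} for which $u$ is constant on $Z$. Thus $r$ equals a constant $R'>0$ on $Z$.

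We claim that $c\in\partial C$. Suppose first that $c\notin C$. The two copies of each point of $\Sigma$ are equally far from $c$. By the formula for $d$, every geodesic from $c$ to $Z$ therefore meets $C$. Let $e$ point from $c$ toward the nearest point of $C$. By convexity, $e$ makes an acute angle with each of these geodesics, which contradicts \eqref{eq:first}. Suppose next that $c$ is interior to $C$. Then $\langle\onab r,\nn\rangle>0$ along $\partial\Sigma$. This is impossible, because $\nn$ is tangent to $\Sigma$ and $r$ is constant on $\Sigma$. The claim follows.

Let $U=\exp_c\{\xi:\langle\xi,\nn\rangle>0\}$. By convexity, $U$ is disjoint from $C$. If $\Sigma$ missed $U$, then $a_1=a_2=0$ in \eqref{eq:triangle}, and hence $a_3=0$. So $\xi_\nn$ would vanish on $\Sigma$. This is impossible, because the interior of $\Sigma$ is open in the geodesic sphere $\{r=R'\}$. Thus $\Sigma$ meets $U$.

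The set $D$ has no perimeter in either of the connected open sets $U\cap\{r<R'\}$ and $U\cap\{r>R'\}$. So, up to null sets, it either contains or misses each of them. It misses the second, because it is bounded. It must then contain the first, because $\Sigma$ meets $U$.

By Rauch's theorem, the map from the model half ball of radius $R'$ to $U\cap\{r<R'\}$ given by polar coordinates does not decrease lengths. Comparing volumes gives $R'\le R$. On the other hand, Hessian comparison on the sphere $\{r=R'\}$ gives $m\ct R=|\vec H|\ge m\ct R'$, so $R'\ge R$. Hence $R'=R$ and the volumes are equal. It follows that $D=U\cap\{r<R\}$ up to a null set, and that the map is a Riemannian isometry. Finally, the perimeter of $D$ in $M\setminus C$ is carried by $\{r=R\}$, so the base of the half ball lies in $\partial C$.
\end{proof}

\noindent{\it Remark.} When $\kappa=0$, the inequality of Theorem \ref{thm:main} can also be approached by applying the filling theorem of \cite{O2} in the double $X$. That theorem gives the Euclidean constant, so it does not yield the comparison for $\kappa>0$. We have not determined the case of equality when $\partial C$ is not smooth. In $\mathbb{R}^n$ this was done by Fusco and Morini \cite{FM}.

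\end{document}
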